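\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ri}{\mathfrak{o}}
\newcommand{\mi}{\mathfrak{p}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\p}{\varpi}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\title[Multiplicity one of newforms for unramified $\U(2,1)$]
{An elementary proof of multiplicity one of local newforms for unramified $\U(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyauchi proved that every irreducible generic representation of the unramified $p$-adic group $\U(2,1)$ has a local newform, and that an irreducible admissible representation has at most one newform up to scalars. We give a short proof of both statements. It quotes only the uniqueness of Whittaker functionals and of spherical vectors, it treats all central characters at once, and it allows $p=2$. The test vector property and the dimension formula for oldforms follow for all generic representations.
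\end{abstract}

\maketitle

\section*{Introduction}

A theory of local newforms singles out a line in a representation of a $p$-adic group by means of a sequence of open compact subgroups. The model is Casselman's theorem for $\mathrm{GL}(2)$ \cite{Casselman}: in an irreducible generic representation, the first non-zero space of fixed vectors is a line, the Whittaker functional does not vanish on it, and the dimension then grows by one at each level. The group $\mathrm{GL}(n)$ was treated in \cite{JPSS} and \cite{Reeder}, and $\mathrm{PGSp}(4)$ in \cite{RS}. This paper concerns the theory for $\U(2,1)$, which is due to Miyauchi \cite{M1}.

Let $E/F$ be an unramified quadratic extension of $p$-adic fields. Write $\ri$ for the ring of integers of $E$ and $\mi$ for its maximal ideal. Put
\[
G=\{g\in \mathrm{GL}_3(E)\mid {}^t\overline{g}Jg=J\},\qquad
J=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
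\]
Miyauchi's subgroups are
\[
K_n=\begin{pmatrix}\ri&\ri&\mi^{-n}\\ \mi^n&1+\mi^n&\ri\\ \mi^n&\mi^n&\ri\end{pmatrix}\cap G,\qquad n\geq 0.
\]
For a representation $(\pi,V)$ of $G$, let $V(n)$ be the space of $K_n$-fixed vectors. We reprove the main theorem of \cite{M1} (Theorems 2.8 and 5.6 there).

\begin{thm}[Existence and multiplicity one]\label{thm:A}
Let $(\pi,V)$ be an irreducible admissible representation of $G$.

(i) If $\pi$ is generic, then $V(n)\neq\{0\}$ for some $n\geq 0$.

(ii) Whether or not $\pi$ is generic, if $V(n)\neq\{0\}$ for some $n$ and $N_\pi$ is the least such $n$, then $\dim V(N_\pi)=1$.
\end{thm}

A few more lines give the following.

\begin{thm}[Test vectors and oldforms]\label{thm:B}
Let $(\pi,V)$ be an irreducible generic representation of $G$. Then the Whittaker functional is non-zero on $V(N_\pi)$, and
\[
\dim V(n)=\left\lfloor\frac{n-N_\pi}{2}\right\rfloor+1\qquad (n\geq N_\pi).
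\]
\end{thm}

In \cite{M1}, existence is deduced from a theorem of Baruch \cite{Baruch} on maps from $\pi$ to principal series of $\U(1,1)$. For $N_\pi\geq2$, the proof of multiplicity one splits according to the conductor $n_\pi$ of the central character. The case $N_\pi>n_\pi$ uses a chain of lemmas modelled on \cite{RS}, representations of the mirabolic group, and a Kirillov model. The case $N_\pi=n_\pi$ uses Moy's Hecke algebra isomorphism \cite{Moy}. Theorem~\ref{thm:B} is proved in \cite{M1} in the first of these cases. It is completed in \cite{M2} by computing newforms in principal series and going through Keys' list of reducibility points. A second approach, which covers $\U(2n+1)$, is due to Atobe, Oi and Yasuda \cite{AOY} for tempered representations and to Cheng \cite{Cheng} for all generic ones. It rests on endoscopic character relations, a new fundamental lemma and the local Gan--Gross--Prasad conjecture. All of these papers assume that $p$ is odd.

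Our proof uses none of these tools. It takes place in the coinvariants $V_{U_H}$, where $H=\U(1,1)\subset G$ and $U_H$ is the upper unipotent subgroup of $H$. Multiplicity one comes from two facts.
\begin{enumerate}
\item[(a)] Vectors fixed by an Iwahori subgroup of $H$ inject into $V_{U_H}$ (Lemma~\ref{lem:inj}).
\item[(b)] If the level raising operator $\theta'$ kills a non-zero vector of $V(n)$, then this vector generates $V$ under the Borel subgroup, and $\dim V_{U_H}\leq1$ (Proposition~\ref{prop:ker}).
\end{enumerate}
Let $N_\pi\geq1$. From (a) one finds that $\theta'$ kills every newform on which the Whittaker functional vanishes. So either that functional is injective on $V(N_\pi)$, or $V(N_\pi)$ embeds in a line by (a) and (b).

Several ingredients come from earlier work. The operators $\eta$, $\theta'$, $S$ and the use of $V_{U_H}$ are taken from \cite{RS} and \cite{M1}. Lemma~\ref{lem:gen} is \cite[Lemma 2.3]{M1}; we prove it by following the middle column of a matrix, as in \cite[\S2]{Cheng}. Proposition~\ref{prop:lower} is essentially \cite[Lemmas 4.3 and 4.9]{M1}, and the conjugation in its proof occurs in \cite[Lemma 3.6]{M1}. The idea of applying it to $\theta'v$ is from \cite[Lemma 1.7]{M2}. Fact (a) is a rank one version, without admissibility, of a well-known lemma of Borel and Casselman \cite{Borel}, \cite{Cas80}; compare also \cite[\S3.4]{RS}. What appears to be new is the direct application of (a) to level lowering, the existence argument, and (b), which replaces both Moy's isomorphism and the computations in principal series. The proof of (b) is similar in spirit to arguments on restriction to a Borel subgroup in characteristic $p$ \cite{Paskunas}, \cite{Xu}.

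Section 1 sets up notation and states the two quoted results. Section 2 proves existence. Section 3 introduces the level raising operators and proves (b). Section 4 proves (a) and deduces a criterion for lowering the level. The main theorems are completed in Section 5.

We do not relate $N_\pi$ to $\varepsilon$-factors, as \cite{AOY} and \cite{Cheng} do, and we make no claim about groups of higher rank.

\section{Preliminaries}

The field $F$ is a finite extension of $\mathbf{Q}_p$, for any prime $p$. Let $q$ be the order of its residue field and $\p$ a uniformizer of $F$, hence also of $E$. Let $E^0$ and $E^1$ be the sets of elements of $E$ of trace zero and of norm one. Each quotient $(E^0\cap\mi^m)/(E^0\cap\mi^{m+1})$ has order $q$. As $E/F$ is unramified, we can fix $\tau\in\ri$ with $\tau+\overline\tau=1$; for odd $p$ one may take $\tau=1/2$. If $(a,b,c)$ is a row or column of an element of $G$, then $a\overline c+b\overline b+c\overline a$ equals $1$ for the middle row or column, and $0$ for the others.

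For $x,y\in E$ with $y+\overline y+x\overline x=0$ and for $a\in E^\times$, put
\[
u(x,y)=\begin{pmatrix}1&x&y\\0&1&-\overline x\\0&0&1\end{pmatrix},\quad
\hat u(x,y)=\begin{pmatrix}1&0&0\\x&1&0\\y&-\overline x&1\end{pmatrix},\quad
t(a)=\begin{pmatrix}a&0&0\\0&1&0\\0&0&\overline a^{-1}\end{pmatrix}.
\]
These matrices form subgroups $U$, $\hat U$ and $t(E^\times)$ of $G$, and
$t(a)u(x,y)t(a)^{-1}=u(ax,a\overline ay)$. We abbreviate
\[
u_x=u(x,-\tau x\overline x),\qquad \hat u_x=\hat u(x,-\tau x\overline x),\qquad
T_0=t(\ri^\times),\qquad \eta=t(\p^{-1}).
\]
The center $Z$ consists of the scalars in $E^1$, and the upper triangular subgroup is $B=ZT_0\langle\eta\rangle U$. For $m\in\Z$, let
\[
U(\mi^m)=\{u(x,y)\in U\mid x\in\mi^m,\ y\in\mi^{2m}\}=\eta^{-m}U(\ri)\eta^m .
\]
Let $H\simeq\U(1,1)$ be the stabilizer in $G$ of the column ${}^t(0,1,0)$. The group $U_H=U\cap H=\{u(0,y)\mid y\in E^0\}$ is central in $U$, and $u(x,y)\mapsto x$ identifies $U/U_H$ with $E$.

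Throughout, $(\pi,V)$ is an irreducible admissible representation of $G$, and we write $gv$ for $\pi(g)v$. Haar measures on compact groups have total mass one. Choose a character $\psi_E$ of $E$ that is trivial on $\ri$ but not on $\mi^{-1}$, and put $\psi(u(x,y))=\psi_E(x)$. One calls $\pi$ \emph{generic} if $\Hom_U(\pi,\psi)\neq\{0\}$. We quote two classical results.
\begin{enumerate}
\item[(W)] $\dim\Hom_U(\pi,\psi)\leq1$ \cite{Shalika}.
\item[(S)] If $K$ is a special maximal compact subgroup of $G$, then $G=BK$ and the $K$-fixed vectors of $V$ form a space of dimension at most one \cite[\S\S3--4]{Cartier}.
\end{enumerate}
Statement (S) applies to $K_0$ and to $ZK_1$, the stabilizers of two adjacent vertices in the tree of $G$. It is needed only when $N_\pi=0$.

Fix $l$ with $\Hom_U(\pi,\psi)=\C l$. \emph{Thus $l=0$ when $\pi$ is not generic.} Since $\psi$ is non-trivial on $U(\mi^{-1})$,
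\begin{equation}\label{eq:supp}
l(\eta^jv)=0\quad\text{if $j\geq1$ and $v$ is fixed by $U(\ri)$.}
\end{equation}
Let $V_{U_H}$ be the quotient of $V$ by the span of the vectors $uv-v$ with $u\in U_H$, $v\in V$, and let $[v]$ be the image of $v$ in it. The group $B$ acts on $V_{U_H}$, and $l$ factors through this quotient.

\section{Local newforms}

If some $V(n)$ is non-zero, we say that $\pi$ \emph{admits a newform}. The elements of $V(N_\pi)$ are then called \emph{newforms}, and those of $V(n)$ with $n>N_\pi$ \emph{oldforms}.

We write an element of $H$ as the $2\times2$ matrix of its corner entries. For $m\in\Z$, put
\[
H_m=\begin{pmatrix}\ri&\mi^{-m}\\ \mi^m&\ri\end{pmatrix}\cap H,\qquad
I_m=H_m\cap H_{m+1},\qquad
t_m=\begin{pmatrix}0&\p^{-m}\\ \p^m&0\end{pmatrix}\in H_m .
\]
Put also $U_m=U\cap H_m$ and $\hat U_m=\hat U\cap H_m$, and let $A_m$ be the operator of averaging over $U_m$. The groups $U_m$ increase with $m$, with successive indices $q$, and their union is $U_H$. We have $H_n=K_n\cap H$ for $n\geq0$, and
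\[
t_m^2=1,\qquad t_{m+1}t_m=\eta,\qquad \eta H_m\eta^{-1}=H_{m+2},\qquad \eta A_m=A_{m+2}\eta .
\]

\begin{lem}\label{lem:gen}
For $n\geq0$, the subgroups $H_n$ and $U(\ri)$ generate $K_n$.
\end{lem}

\begin{proof}
They generate a subgroup $K'$ of $K_n$. It contains $t_nU(\ri)t_n$, and so contains $\hat u_x$ for $x\in\mi^n$. Let $k\in K_n$ have middle column ${}^t(a,b,c)$. It suffices to turn this column into ${}^t(0,1,0)$ by left multiplications from $K'$, since the resulting matrix lies in $K_n\cap H=H_n$.

First we make $a$ a unit. Suppose that $a\in\mi$. If $c$ is a unit, then $n=0$, and $t_0$ exchanges $a$ and $c$. If not, then $b$ is a unit, and $u_1$ replaces $a$ by the unit $a+b-\tau c$.

Next, $\hat u_x$ with $x=(1-b)/a\in\mi^n$ replaces $b$ by $1$ and keeps $a$. The new column satisfies $a\overline c+c\overline a=0$, so $\hat u(0,-c/a)$ is an element of $H_n$. It replaces $c$ by $0$. Finally $u_{-a}$ takes ${}^t(a,1,0)$ to ${}^t(0,1,0)$.
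\end{proof}

\begin{lem}\label{lem:av}
Let $m\in\Z$ and $w\in V$.

(i) We have $I_m=U_mT_0\hat U_{m+1}$. If $w$ is fixed by $T_0$ and $\hat U_{m+1}$, then $A_mw$ is fixed by $I_m$.

(ii) If $w$ is fixed by $I_m$, then $t_{m+1}w+qA_{m+1}w$ is fixed by $H_{m+1}$.
\end{lem}

\begin{proof}
Let $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in H$, so that $a\overline d+b\overline c=1$. If $d\neq0$, then $b/d$ and $c/d$ lie in $E^0$, and
\[
h=u(0,b/d)\,t(\overline d^{\,-1})\,\hat u(0,c/d).
\]
For $h\in I_m$ the entry $d$ is a unit, which gives the factorization in (i). For $w$ as in (i), the orbits $I_mw$ and $U_mw$ therefore coincide, and $A_mw$ is the average of $w$ over $I_m$.

Now let $h\in H_{m+1}$. If $d$ is a unit, then $h\in U_{m+1}I_m$. Otherwise $t_{m+1}h\in I_m$. So $H_{m+1}/I_m$ is represented by $t_{m+1}$ and the $q$ elements of $U_{m+1}/U_m$. The vector in (ii) is the sum of $hw$ over these representatives.
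\end{proof}

\begin{thm}\label{thm:exist}
If $\pi$ is generic, then it admits a newform.
\end{thm}

\begin{proof}
We first find a vector $w$, fixed by $T_0$ and $U(\ri)$, with $l(w)\neq0$. Take $w_0$ with $l(w_0)\neq0$, and $k\geq1$ such that $t(1+\mi^k)$ fixes $w_0$. The vector $w_1=\int_{U(\mi^{-k})}\psi(u)^{-1}uw_0\,du$ is fixed by $U(\ri)$, and
\[
l(t(a)w_1)=l(t(a)w_0)\int_{\mi^{-k}}\psi_E((a-1)x)\,dx .
\]
This equals $l(w_0)$ for $a\in1+\mi^k$ and $0$ otherwise. So we can take for $w$ the average of $w_1$ over $T_0$.

Suppose that no $H_m$ fixes a non-zero vector. For all large $m$, the group $\hat U_{m+1}$ fixes $w$, and Lemma~\ref{lem:av} gives $t_{m+1}A_mw=-qA_{m+1}w$. Using this twice, we obtain
\[
A_{m+2}\eta w=\eta A_mw=t_{m+2}t_{m+1}A_mw=q^2A_{m+2}w .
\]
Applying $l$ gives $l(\eta w)=q^2l(w)\neq0$, which contradicts \eqref{eq:supp}.

Hence some $H_m$ fixes a vector $v\neq0$. For large $j$, the group $U(\mi^j)$ also fixes $v$. Then $\eta^jv$ is fixed by $H_{m+2j}$ and $U(\ri)$, and lies in $V(m+2j)$ by Lemma~\ref{lem:gen}.
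\end{proof}

\section{Level raising operators}

Let $n\geq0$. By Lemma~\ref{lem:gen},
\begin{equation}\label{eq:eta}
\eta V(n)=\{v\in V\mid v\text{ is fixed by }H_{n+2}\text{ and }U(\mi^{-1})\}\subset V(n+2).
\end{equation}
For $v\in V(n)$, put
\[
\theta'v=\eta v+qA_{n+1}v .
\]
Since $\eta v=t_{n+1}t_nv=t_{n+1}v$, this vector is fixed by $H_{n+1}$ by Lemma~\ref{lem:av}~(ii). Both of its terms are fixed by $U(\ri)$, because $U_H$ is central in $U$. Thus $\theta'$ maps $V(n)$ to $V(n+1)$. It commutes with $\eta$. From the definition and \eqref{eq:supp},
\begin{equation}\label{eq:theta}
[\theta'v]=(\eta+q)[v],\qquad l(\theta'v)=q\,l(v).
\end{equation}

The next proposition shows that $\theta'$ can have a kernel only in very small representations.

\begin{prop}\label{prop:ker}
Suppose that $\theta'v=0$ for some non-zero $v\in V(n)$. Then $V_{U_H}=\C[v]$, and $\pi$ is not generic.
\end{prop}

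\begin{proof}
The hypothesis says that $\eta v=-qA_{n+1}v$, that is, $v=-qA_{n-1}\eta^{-1}v$. We substitute this identity into itself repeatedly. As $A_{n-1}\eta^{-1}A_{n-1}=A_{n-1}A_{n-3}\eta^{-1}=A_{n-1}\eta^{-1}$, the result is
\begin{equation}\label{eq:iter}
v=(-q)^k\int_{U_{n-1}}u\eta^{-k}v\,du\qquad(k\geq1).
\end{equation}

We claim that $gv$ lies in the span of $Bv$ for every $g\in G$. We may assume that the entry $g_{32}$ is non-zero: if it is zero, replace $g$ by $gu_1$ or $gt_nu_1$. For $u\in U_{n-1}$, the bottom row $(r_1,r_2,r_3)$ of $gu$ has $r_2=g_{32}\neq0$. Since $r_1\overline r_3+r_2\overline r_2+r_3\overline r_1=0$, we get $r_3\neq0$. Therefore
\[
gu\in B\,\hat u(x,y),\qquad\text{where }(y,-\overline x,1)=r_3^{-1}(r_1,r_2,r_3).
\]
As $u$ runs over the compact group $U_{n-1}$, the coordinates $x$ and $y$ stay bounded. So there is one $k\geq1$ such that $\eta^k\hat u(x,y)\eta^{-k}=\hat u(\p^kx,\p^{2k}y)$ lies in $K_n$ for all $u$. For this $k$ we have $gu\eta^{-k}\in BK_n$, and hence $gu\eta^{-k}v\in Bv$. Applying $g$ to \eqref{eq:iter}, whose integral is a finite sum, proves the claim.

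Since $\pi$ is irreducible, $Bv$ spans $V$, and so $B[v]$ spans $V_{U_H}$. By \eqref{eq:theta} we have $\eta[v]=-q[v]$. As $[v]$ is fixed by $U(\ri)$, it is then fixed by every $\eta^jU(\ri)\eta^{-j}$, hence by $U$. It is also fixed by $T_0$, and $Z$ acts by scalars. Thus $V_{U_H}=\C[v]$, with $U$ acting trivially. This forces $l=0$.
\end{proof}

\section{The coinvariants $V_{U_H}$}

We now show that an identity between Iwahori-fixed vectors can be checked in $V_{U_H}$, and use this to lower the level.

\begin{lem}\label{lem:inj}
If $w\in V$ is non-zero and fixed by some $I_m$, then $[w]\neq0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:av}~(i), the vector $A_{m+1}w$ is fixed by $I_{m+1}$. Suppose that it is zero. By Lemma~\ref{lem:av}~(ii), the group $H_{m+1}$ then fixes $t_{m+1}w$. As $t_{m+1}\in H_{m+1}$, it also fixes $w$, so $w=A_{m+1}w=0$, a contradiction. By induction, $A_kw=A_kA_{k-1}\cdots A_{m+1}w\neq0$ for all $k>m$. But a vector with zero image in $V_{U_H}$ is killed by $A_k$ for large $k$.
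\end{proof}

Let $S$ be the operator of averaging over $U(\mi^{-1})$.

\begin{lem}\label{lem:fourier}
If $v\in V(n)$ and $l(v)=0$, then $[v-Sv]=0$.
\end{lem}

\begin{proof}
Suppose that $\xi=[v-Sv]$ is non-zero. The group $U/U_H\simeq E$ acts smoothly on $V_{U_H}$. Decomposing $\xi$ under $\ri\subset\mi^{-1}\subset\cdots$ in turn, we find characters $\chi_k$ of $\mi^{-k}$, each extending the previous one, such that every $\chi_k$-component of $\xi$ is non-zero. Together they define a character $\chi(x)=\psi_E(ax)$ of $E$, for some $a\in E$. A finite sum of vectors $u_x\xi'-\chi(x)\xi'$ has zero $\chi_k$-component for large $k$, so $\xi$ is not such a sum. Hence there is a linear form $l'$ on $V$ with
\[
l'(u(x,y)w)=\psi_E(ax)\,l'(w)\quad(u(x,y)\in U,\ w\in V),\qquad l'(v)\neq l'(Sv).
\]
The inequality shows that $a\notin\mi$. Then $l'\circ S=0$, so $l'(v)\neq0$. Since $U(\ri)$ fixes $v$, this gives $a\in\ri$. Thus $a$ is a unit, and $t(a)$ fixes $v$. Now $l'\circ t(a)^{-1}$ belongs to $\Hom_U(\pi,\psi)=\C l$ and is non-zero at $v$. This contradicts $l(v)=0$.
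\end{proof}

\begin{prop}\label{prop:lower}
Suppose that $\pi$ admits a newform, and let $n\geq2$ and $n>N_\pi$. Then
\[
\{v\in V(n)\mid l(v)=0\}=\eta V(n-2).
\]
\end{prop}

\begin{proof}
The right side lies in the left by \eqref{eq:supp} and \eqref{eq:eta}. Let $v\in V(n)$ with $l(v)=0$. It is enough to show that $Sv$ is fixed by $I_n$. Indeed, Lemmas~\ref{lem:inj} and \ref{lem:fourier} then give $v=Sv$, and $v\in\eta V(n-2)$ by \eqref{eq:eta}.

The groups $U_n$ and $T_0$ fix $v$ and normalize $U(\mi^{-1})$, so they fix $Sv$. By Lemma~\ref{lem:av}~(i), it remains to consider $\hat u(0,z)$ with $z\in E^0\cap\mi^{n+1}$. We show that it fixes $uv$ for each $u=u(x,y)\in U(\mi^{-1})$. We have
\[
g:=u^{-1}\hat u(0,z)u=1+z\begin{pmatrix}\overline y\\ \overline x\\1\end{pmatrix}\begin{pmatrix}1&x&y\end{pmatrix}
\in1+\begin{pmatrix}\mi^{n-1}&\mi^{n-2}&\mi^{n-3}\\ \mi^n&\mi^{n-1}&\mi^{n-2}\\ \mi^{n+1}&\mi^n&\mi^{n-1}\end{pmatrix}.
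\]
As $n\geq2$, every entry of $g$ satisfies the condition defining $K_n$, except possibly the middle one. That entry is $1+c$, with $c=zx\overline x\in E^0\cap\mi^{n-1}$. The element
\[
\zeta=\frac{1+\tau c}{1-\overline\tau c}=1+\frac{c}{1-\overline\tau c}
\]
lies in $E^1$ and is congruent to $1+c$ modulo $\mi^n$. So $\zeta^{-1}g\in K_n$. Since $n-1\geq N_\pi$, the central element $\zeta$ lies in $K_{N_\pi}$. It fixes a non-zero vector, and hence acts trivially on $V$. Therefore $gv=v$, as required.
\end{proof}

\section{Main theorems}

\subsection{Multiplicity one of newforms}

Theorem~\ref{thm:A}~(i) is Theorem~\ref{thm:exist}, and part (ii) is the following.

\begin{thm}\label{thm:mult}
If $\pi$ admits a newform, then $\dim V(N_\pi)=1$.
\end{thm}

\begin{proof}
Write $N=N_\pi$. The case $N=0$ is covered by (S), so let $N\geq1$. If $l$ is injective on $V(N)$, we are done. Otherwise take a non-zero $v\in V(N)$ with $l(v)=0$. Then $l(\theta'v)=0$ by \eqref{eq:theta}, and Proposition~\ref{prop:lower} with $n=N+1$ gives
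\begin{equation}\label{eq:kill}
\theta'v\in\eta V(N-1)=\{0\}.
\end{equation}
By Proposition~\ref{prop:ker}, we have $\dim V_{U_H}\leq1$. By Lemma~\ref{lem:inj}, the space $V(N)$ embeds in $V_{U_H}$.
\end{proof}

\subsection{Oldforms for generic representations}

The next statement contains Theorem~\ref{thm:B}.

\begin{thm}\label{thm:old}
Let $\pi$ be generic, and let $v$ be a non-zero newform.

(i) We have $l(v)\neq0$.

(ii) For $n\geq N_\pi$, the vectors $\theta'^{\,i}\eta^jv$ with $i,j\geq0$ and $i+2j=n-N_\pi$ are a basis of $V(n)$.
\end{thm}

\begin{proof}
Write $N=N_\pi$.

(i) Suppose that $l(v)=0$. If $N\geq1$, then \eqref{eq:kill} holds, and Proposition~\ref{prop:ker} contradicts the genericity of $\pi$. If $N=0$, then Proposition~\ref{prop:lower} and Theorem~\ref{thm:mult} give $\theta'^{\,2}v=c\,\eta v$ for some $c\in\C$. So $(\eta+q)^2[v]=c\,\eta[v]$, and
\[
q^2\,l(\eta^jv)=(c-2q)\,l(\eta^{j+1}v)-l(\eta^{j+2}v)\qquad(j\in\Z).
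\]
We know that $l(\eta^jv)=0$ for $j\geq0$, so the same holds for all $j$. Since $G=BK_0=U\langle\eta\rangle K_0$, the form $l$ vanishes on $Gv$, which spans $V$. This is again a contradiction.

(ii) We use induction on $n$, the case $n=N$ being Theorem~\ref{thm:mult}. By (i) and \eqref{eq:theta}, we have $l(\theta'^{\,n-N}v)\neq0$. If $n>N$ and $n\geq2$, Proposition~\ref{prop:lower} therefore gives
\[
V(n)=\C\,\theta'^{\,n-N}v\oplus\eta V(n-2),
\]
and the induction hypothesis applies to $V(n-2)$ unless that space is zero. There remains the case $N=0$, $n=1$. Here $Z$ acts trivially, so $V(1)$ is fixed by $ZK_1$. By (S), it is spanned by the non-zero vector $\theta'v$.
\end{proof}

\subsection{Oldforms for non-generic representations}

We also recover \cite[Theorem 5.10]{M1}.

\begin{cor}
Suppose that $\pi$ is not generic and admits a newform, and let $k\geq0$. Then $\dim V(N_\pi+2k)=1$. The space $V(N_\pi+2k+1)$ is zero if $N_\pi\geq1$, and has the same dimension as $V(1)$ if $N_\pi=0$.
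\end{cor}

\begin{proof}
Here $l=0$. So Proposition~\ref{prop:lower} says that $V(n)=\eta V(n-2)$ whenever $n\geq2$ and $n>N_\pi$. Combine this with Theorem~\ref{thm:mult}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOY}
H.~Atobe, M.~Oi and S.~Yasuda.
\newblock Local newforms for generic representations of unramified odd unitary groups and fundamental lemma.
\newblock arXiv:2206.09515.

\bibitem{Baruch}
E.~M. Baruch.
\newblock On the gamma factors attached to representations of $\U(2,1)$ over a $p$-adic field.
\newblock {\em Israel J. Math.}, 102:317--345, 1997.

\bibitem{Borel}
A.~Borel.
\newblock Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup.
\newblock {\em Invent. Math.}, 35:233--259, 1976.

\bibitem{Cartier}
P.~Cartier.
\newblock Representations of $p$-adic groups: a survey.
\newblock In {\em Automorphic forms, representations and $L$-functions}, Proc. Sympos. Pure Math. 33, Part 1, pages 111--155. Amer. Math. Soc., 1979.

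\bibitem{Casselman}
W.~Casselman.
\newblock On some results of Atkin and Lehner.
\newblock {\em Math. Ann.}, 201:301--314, 1973.

\bibitem{Cas80}
W.~Casselman.
\newblock The unramified principal series of $p$-adic groups. I. The spherical function.
\newblock {\em Compositio Math.}, 40:387--406, 1980.

\bibitem{Cheng}
Y.~Cheng.
\newblock Local newforms for generic representations of unramified $\U_{2n+1}$ and Rankin--Selberg integrals.
\newblock arXiv:2207.02118.

\bibitem{JPSS}
H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika.
\newblock Conducteur des repr\'esentations du groupe lin\'eaire.
\newblock {\em Math. Ann.}, 256:199--214, 1981.

\bibitem{M1}
M.~Miyauchi.
\newblock On local newforms for unramified $\U(2,1)$.
\newblock arXiv:1105.6004.

\bibitem{M2}
M.~Miyauchi.
\newblock Conductors and newforms for non-supercuspidal representations of unramified $\U(2,1)$.
\newblock arXiv:1112.4899.

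\bibitem{Moy}
A.~Moy.
\newblock Representations of $\U(2,1)$ over a $p$-adic field.
\newblock {\em J. Reine Angew. Math.}, 372:178--208, 1986.

\bibitem{Paskunas}
V.~Pa\v{s}k\=unas.
\newblock On the restriction of representations of $\mathrm{GL}_2(F)$ to a Borel subgroup.
\newblock {\em Compos. Math.}, 143:1533--1544, 2007.

\bibitem{Reeder}
M.~Reeder.
\newblock Old forms on $\mathrm{GL}_n$.
\newblock {\em Amer. J. Math.}, 113:911--930, 1991.

\bibitem{RS}
B.~Roberts and R.~Schmidt.
\newblock {\em Local newforms for $\mathrm{GSp}(4)$}.
\newblock Lecture Notes in Mathematics 1918. Springer, Berlin, 2007.

\bibitem{Shalika}
J.~A. Shalika.
\newblock The multiplicity one theorem for $\mathrm{GL}_n$.
\newblock {\em Ann. of Math. (2)}, 100:171--193, 1974.

\bibitem{Xu}
P.~Xu.
\newblock Restriction of $p$-modular representations of $\U(2,1)$ to a Borel subgroup.
\newblock arXiv:1902.02018.

\end{thebibliography}

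\end{document}
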